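\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
\newc\ommand{\sF}{\mathsf{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\title{Full orthogonal designs in three variables for every odd part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be odd and let $n=2^tq$, where $t\ge4400\lceil\log_2q\rceil$.
We prove that every triple of nonnegative integers with sum $n$ is the
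type of an orthogonal design of order $n$. Hence all orthogonal designs
in two variables exist in these orders, and the weighing matrix
conjecture and the skew-weighing matrix conjecture hold in them for
every weight. The main ingredient is a $4\times4$ array of block
circulant matrices, two of which are commuting skew-symmetric designs.
\end{abstract}

\section{Introduction}

An \emph{orthogonal design} of order $n$ and type $(s_1,\dots,s_u)$ is
an $n\times n$ matrix $X$ with entries in $\{0,\pm y_1,\dots,\pm y_u\}$,
where the $y_i$ are commuting variables, such that
$XX^\T=(s_1y_1^2+\dots+s_uy_u^2)I$. We call $s_i$ the \emph{weight} of
$y_i$, and we allow $s_i=0$. The design is \emph{full} if it has no zero
entry, that is, if $s_1+\dots+s_u=n$. A \emph{weighing matrix} of weight
$w$ is a square $(0,\pm1)$-matrix $W$ with $WW^\T=wI$. The weighing
matrix conjecture asserts that every weight $w\le n$ occurs in every
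order $n$ divisible by $4$. The skew-weighing matrix conjecture asserts
that, if $8$ divides $n$, every weight $w\le n-1$ is attained by a
skew-symmetric matrix \cite{GS}. They contain the Hadamard conjecture
and the skew Hadamard conjecture for multiples of $8$, respectively.

A classical approach fixes the odd part $q$ of the order and lets the
power of two grow. Seberry \cite{Seberry} showed that all full designs
in three variables exist in the orders $2^t$, and deduced that there are
Hadamard matrices of order $2^tq$ for all large $t$. The two conjectures
were verified in the orders $2^tq$, with $t$ large, for some small
values of $q$, starting from tables of small designs; see \cite{GS}.
For general $q$, Ghaderpour and Kharaghani \cite{GK} proved that any
given type becomes the type of a full design once all its weights are
multiplied by a large power of two. This says nothing about odd weights.
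Even the type $(1,n-1)$, which amounts to a skew Hadamard matrix, was
obtained for every odd part only recently, by Verma \cite{Verma}. We
obtain all full types in three variables.

\begin{theorem}\label{thm:main}
Let $q$ be an odd positive integer and let $n=2^tq$ with
$t\ge4400\lceil\log_2q\rceil$. For all nonnegative integers $a,b,c$ with
$a+b+c=n$ there is an orthogonal design of order $n$ and type $(a,b,c)$.
Consequently, there are weighing matrices of order $n$ of every weight
$w\le n$, and skew-symmetric ones of every weight $w\le n-1$.
\end{theorem}

Section~\ref{sec:blocks} constructs the blocks, and
Section~\ref{sec:design} assembles them into designs in six variables
whose weights obey a divisibility condition. Section~\ref{sec:subst}
removes this condition by substituting smaller designs for the
variables, and Section~\ref{sec:cons} derives the consequences. The only
computer result used is Verma's Lemma~\ref{lem:verma}, which concerns
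four matrices of order $16$. We have not tried to optimize the constant
$4400$.

\section{The blocks}\label{sec:blocks}

A \emph{sign matrix} is a matrix with all entries $\pm1$. We often use
the following rule. If corresponding factors of two Kronecker products
commute or anticommute, then the products anticommute when the number of
anticommuting pairs is odd, and they commute otherwise.

\begin{lemma}[{\cite[Lemma~3.1]{Verma}}]\label{lem:verma}
There are matrices $\sU,\sP,\sC,\sF$ of order $16$ such that $I+\sU$,
$\sP$, $\sC$, $\sF$ are sign matrices, $\sU$ is skew-symmetric, $\sP$
and $\sC$ are symmetric, and
\begin{enumerate}
 \item[(a)] $\sU^2=-15I$, $\sP^2=\sC^2=16I$, $\sF^2=0$ and
 $\sF\sF^\T+\sF^\T\sF=32I$;
 \item[(b)] $\sP$ commutes with $\sC$ and $\sF$;
 \item[(c)] $\sU$ anticommutes with $\sP$, $\sC$ and $\sF$, and $\sC$
 anticommutes with $\sF$.
\end{enumerate}
\end{lemma}

Transposing shows that (b) and (c) also hold for $\sF^\T$. Fix an odd
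integer $q\ge3$ and put
\begin{equation}\label{eq:constants}
 \ell=\lceil\log_2q\rceil,\qquad r=6\ell,\qquad
 D=16^{30r}=2^{720\ell},\qquad N=qD,\qquad L=256D^2.
\end{equation}
Note that $D$ and $L$ are powers of $4$ and that $2N\le L$. We write
$e_1,e_2,e_3$ for the unit vectors of $\mathbb{Z}^3$. A \emph{digit} is
a triple of nonnegative integers with sum $q$ and exactly one odd entry.

The next lemma extends the construction of amicable Hadamard matrices in
\cite[\S3]{Verma}. The matrix $Z$, the words $\sP\cdots\sP\sF\sC\cdots\sC$
and the use of Golay pairs in the proof are taken from there. We need
many commuting symmetric designs in place of one symmetric Hadamard
matrix.

\begin{lemma}\label{lem:circ}
Let $d_1,\dots,d_{29}$ be digits. There are matrices
$K,F_1,\dots,F_{29}$ of order $N$ such that
\begin{enumerate}
 \item[(a)] $K$ is skew-symmetric, $I+K$ is a sign matrix, and
 $K^2=-(N-1)I$;
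 \item[(b)] $F_\nu$ is a symmetric full design of type $Dd_\nu$ in the
 variables $y_1,y_2,y_3$;
 \item[(c)] the $F_\nu$ commute with each other and anticommute
 with $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define matrices of order $D$ from Kronecker products of $30r$
factors of order $16$. Let
\[
 Z=\sum_{i=1}^{30r}\sP^{\otimes(i-1)}\otimes\sU\otimes
 I^{\otimes(30r-i)}.
\]
The summands are skew-symmetric and anticommute in pairs, and their
supports partition the off-diagonal positions. Thus $I+Z$ is a sign
matrix and $Z^2=-\sum_i15\cdot16^{i-1}I=-(D-1)I$. Every Kronecker
product with all factors in $\{\sP,\sC,\sF,\sF^\T\}$ anticommutes with
each summand, and hence with $Z$.

Divide the factors into $30$ groups of size $r$, numbered $0,\dots,29$.
For $1\le\nu\le29$, let $C_\nu$ have the factor $\sC$ throughout groups
$0$ and $\nu$, and $\sP$ elsewhere. For $0\le\nu\le29$ and
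$1\le i\le r$, let $W_{\nu i}$ be
\[
 \sP^{\otimes(i-1)}\otimes\sF\otimes\sC^{\otimes(r-i)}
\]
on group $\nu$, with all remaining factors equal to $\sC$ if $\nu=0$ and
to $\sP$ if $\nu\ge1$. All these are sign matrices, $C_\nu$ is
symmetric, and
\[
 C_\nu^2=DI,\qquad W_{\nu i}^2=0,\qquad
 W_{\nu i}W_{\nu i}^\T+W_{\nu i}^\T W_{\nu i}=2DI.
\]
Counting the positions in which $\sC$ meets $\sF$ gives the following
relations, in which any $W$ may be replaced by its transpose.
\begin{enumerate}
 \item[(i)] $W_{\nu i}$ anticommutes with $W_{\nu j}$ for $i\ne j$, and
 with $C_\nu$ for $\nu\ge1$.
 \item[(ii)] For distinct $\mu,\nu\ge1$, each of $C_\mu,W_{\mu i}$
 commutes with each of $C_\nu,W_{\nu j}$.
 \item[(iii)] For $\nu\ge1$, the matrix $W_{0i}$ anticommutes with
 $C_\nu$ and $W_{\nu j}$.
\end{enumerate}

Next we define circulants of order $q$. For every power of two $m$ there
are polynomials $f,g$ of degree $m-1$, with all coefficients $\pm1$,
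such that $f(x)f(x^{-1})+g(x)g(x^{-1})=2m$ \cite{Golay}. They arise from
$f=g=1$ by the step $(f,g)\mapsto(f+x^mg,f-x^mg)$. Evaluate
$x^p(f+g)/2$ and $x^p(f-g)/2$ at the cyclic shift matrix of order $q$,
where $1\le p\le q-m$. This gives $(0,\pm1)$-circulants $R,R'$ with
$RR^\T+R'R'^\T=mI$, whose first rows have supports that partition the
interval $\{p,\dots,p+m-1\}$.

Fix $\nu\ge1$ and write $d_\nu=e_\alpha+2(s_1,s_2,s_3)$, so that
$s_1+s_2+s_3=(q-1)/2$. Cut $\{1,\dots,(q-1)/2\}$ into intervals whose
lengths are the powers of two in the binary expansions of $s_1$, $s_2$
and $s_3$. There are at most $3\ell$ intervals. Take the two circulants
of each interval, and attach the variable $y_\beta$ to them if the
interval comes from $s_\beta$. After adding zero matrices, we have
circulants $R_1,\dots,R_r$ with attached variables $z_1,\dots,z_r$. The
supports of $I$, the $R_i$ and the $R_i^\T$ partition all positions, and
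\[
 \sum_iz_i^2R_iR_i^\T=(s_1y_1^2+s_2y_2^2+s_3y_3^2)I.
\]
Put $Y_\nu=\sum_iz_iR_i\otimes W_{\nu i}$. Circulants commute, so (i)
gives $Y_\nu^2=0$ and
\[
 Y_\nu Y_\nu^\T+Y_\nu^\T Y_\nu
 =\sum_{i,j}z_iz_jR_iR_j^\T\otimes
  (W_{\nu i}W_{\nu j}^\T+W_{\nu j}^\T W_{\nu i})
 =2D(s_1y_1^2+s_2y_2^2+s_3y_3^2)I.
\]
Define $Y_0$ in the same way from the $W_{0i}$ and any digit, and then
set all its variables equal to $1$. Thus $Y_0^2=0$ and
$Y_0Y_0^\T+Y_0^\T Y_0=(q-1)DI$. Finally, let
\[
 K=I_q\otimes Z+Y_0-Y_0^\T,\qquad
 F_\nu=y_\alpha I_q\otimes C_\nu+Y_\nu+Y_\nu^\T.
\]
The assertions about entries follow from the partition of the supports.
In each formula the first summand anticommutes with the other two, so
\[
 K^2=-(D-1)I-(q-1)DI,\qquad
 F_\nu^2=D(y_\alpha^2+2s_1y_1^2+2s_2y_2^2+2s_3y_3^2)I.
\]
This proves (a) and (b), and (c) follows from (ii), (iii) and the
anticommutation property of $Z$.
\end{proof}

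For a quaternion $p$, let $\lambda(p)$ and $\rho(p)$ be the matrices of
left and right multiplication by $p$ in the basis $1,\qi,\qj,\qk$. Every
$\lambda(p)$ commutes with every $\rho(p')$. If $p$ is purely imaginary,
then $\lambda(p)$ is skew-symmetric with square $-|p|^2I$, and it
anticommutes with $\lambda(p')$ for every purely imaginary $p'\perp p$.
The same holds for $\rho$. For $p,p'\in\{1,\qi,\qj,\qk\}$, the support
of the signed permutation matrix $\lambda(p)\rho(p')$ depends only on
$\pm pp'$, and the four possible supports partition the $16$ positions.

A \emph{chain} of order $4^k$ is a list $U_0,\dots,U_{2k-1}$ of pairwise
anticommuting skew-symmetric $(0,\pm1)$-matrices of order $4^k$, with
$U_i^2=-2^iI$, whose supports partition the off-diagonal positions.

\begin{lemma}\label{lem:chains}
For every $k\ge1$ there are chains $(U_i)$ and $(V_i)$ of order $4^k$
and a symmetric sign matrix $G$ with $G^2=4^kI$, such that every $U_i$
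commutes with every $V_j$, and $G$ anticommutes with all of them.
\end{lemma}

\begin{proof}
For $k=1$ take
\[
 U'_0=\lambda(\qi),\quad U'_1=\lambda(\qj+\qk),\quad
 V'_0=\rho(\qj),\quad V'_1=\rho(\qi+\qk),\quad
 G'=\lambda(\qj-\qk)\rho(\qi-\qk).
\]
To pass from $k$ to $k+1$, take $G\otimes G'$ and extend the two chains
at opposite ends:
\begin{gather*}
 U_0\otimes I,\ \dots,\ U_{2k-1}\otimes I,\ G\otimes U'_0,\
 G\otimes U'_1,\\
 I\otimes V'_0,\ I\otimes V'_1,\ V_0\otimes G',\ \dots,\
 V_{2k-1}\otimes G'.
\end{gather*}
The matrices $G\otimes U'_i$ and $V_j\otimes G'$ commute because both
pairs of factors anticommute. For any other two matrices from different
lists, both pairs of factors commute. Two matrices in the same list have
exactly one anticommuting pair of factors, and so do $G\otimes G'$ and
any listed matrix. The squares and supports are as required.
\end{proof}

\section{The design}\label{sec:design}

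We keep the constants~\eqref{eq:constants}. The first step is a binary
expansion of triples that uses only a bounded number of different
digits.

\begin{lemma}\label{lem:digits}
Let $m\ge1$, and let $v$ be a triple of nonnegative integers with sum
$q(3\cdot2^m-1)$ and exactly one odd entry. Then
\[
 v=\sum_{i=0}^{m}2^i\delta_i+2^m\delta'
\]
for some digits $\delta_0,\dots,\delta_m,\delta'$, among which at most
$29$ are distinct.
\end{lemma}

\begin{proof}
We show by induction that $\delta_0,\dots,\delta_{m-1}$ can be chosen of
the form $e_\alpha+2e_\beta+(q-3)e_\gamma$. There are at most $27$ such
digits, so this gives the bound.

Let $v_\alpha$ be the odd entry and $v_\gamma$ a largest entry. Then
$v_\gamma\ge5q/3$. Put $\delta_0=e_\alpha+(q-1)e_\gamma$. The triple
$v'=(v-\delta_0)/2$ is nonnegative and integral, with sum
$q(3\cdot2^{m-1}-1)$.

If $m=1$, this sum is $2q$. Then $v'$ is the sum of two unit vectors and
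twice a nonnegative integer triple with sum $q-1$. Splitting that triple
into two with sum $(q-1)/2$ writes $v'$ as a sum of two digits.

If $m\ge2$, then $v'$ has one or three odd entries. In the second case
choose $\beta\ne\gamma$ and replace $\delta_0$ by
$\delta_0+2e_\beta-2e_\gamma$. This replaces $v'$ by
$v'-e_\beta+e_\gamma$, which is nonnegative and has exactly one odd
entry. Now apply the induction hypothesis to $v'$.
\end{proof}

The array of order $4$ in the next proof is a product design in the
sense of Robinson \cite{Robinson}. Related uses of amicable
skew-symmetric designs, in orders that are powers of two, go back to
Robinson and Seberry \cite{RS}.

\begin{proposition}\label{prop:six}
Let $M=4^kN$ with $4^k\ge L$. Suppose that $x,a,b,c$ are nonnegative
integers with
\[
 2+x+a+b+c=4M,\qquad x\le L,\qquad a\equiv b\equiv0\pmod{4D},\qquad
 c\ge2L.
\]
Then there is a full design of order $4M$ and type $(1,1,x,a,b,c)$.
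\end{proposition}

\begin{proof}
Let $\delta_0,\dots,\delta_{2k-1},\delta'$ be digits, at most $29$ of
them distinct, to be chosen below. Lemma~\ref{lem:circ} gives $K$ and
commuting symmetric designs $F^{(0)},\dots,F^{(2k-1)},F'$ of types
$D\delta_0,\dots,D\delta_{2k-1},D\delta'$, where equal digits receive
the same design. With the matrices of Lemma~\ref{lem:chains} and new
variables $u_0,\dots,u_{2k-1},u,u'$, put
\[
 A=\sum_{i=0}^{2k-1}u_i\,I_N\otimes V_i+u\,K\otimes G,\qquad
 B=u'K\otimes I+\sum_{i=0}^{2k-1}F^{(i)}\otimes U_i,\qquad
 S=F'\otimes G.
\]
Then $S$ is a symmetric full design. The matrices $A$ and $B$ are
skew-symmetric, and each of their off-diagonal entries is a signed
variable. The summands of $A$ anticommute in pairs, as do those of $B$,
so $A$ and $B$ are orthogonal designs. Checking summand by summand gives
\begin{equation}\label{eq:ABS}
 AB=BA,\qquad AS=-SA,\qquad BS=-SB.
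\end{equation}
Here $K\otimes G$ and $F^{(i)}\otimes U_i$ commute because both pairs of
factors anticommute.

With three more variables $w_0,w_1,w_2$, define
\[
 X=\bigl(w_0I+w_1\rho(\qi)+w_2\rho(\qj)\bigr)\otimes I_M
 +\lambda(\qi)\rho(\qk)\otimes A
 +\lambda(\qj+\qk)\rho(\qk)\otimes B+\rho(\qk)\otimes S.
\]
The supports of $\lambda(\qi)\rho(\qk)$, $\lambda(\qj)\rho(\qk)$ and
$\lambda(\qk)\rho(\qk)$ are those of $\rho(\qj)$, $\rho(\qi)$ and $I$.
So the $w_i$ fill the zero diagonals of the copies of $A$ and $B$, and
every entry of $X$ is a signed variable. By~\eqref{eq:ABS}, the five
terms of $X-w_0I$ are skew-symmetric and anticommute in pairs. Hence
\[
 XX^\T=(w_0^2+w_1^2+w_2^2)I+I_4\otimes(AA^\T+2BB^\T+SS^\T),
\]
and $X$ is a full design. Each $w_i$ has weight $1$, the variable $u_i$
has weight $2^i$, and $u$ and $u'$ have weights $(N-1)4^k$ and $2N-2$.
The weights of $y_1,y_2,y_3$ form the triple
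\begin{equation}\label{eq:weights}
 2D\Bigl(\,\sum_{i=0}^{2k-1}2^i\delta_i+2^{2k-1}\delta'\Bigr).
\end{equation}

We now identify variables, which adds their weights. Keep $w_0$ and
$w_1$. The variable $w_2$ and the $u_i$ with $2^i<L$ have weights
$1,1,2,\dots,L/2$, with sum $L$. Merge some of them into one variable of
weight $x$, and identify the others, as well as $u'$, with $y_3$. The
weight still needed for $y_3$ is
\[
 c^*=c-(L-x)-(2N-2)\ge0.
\]
We have $a+b+c^*=4M-L-2N\ge3(M-L)$, so one of $a,b,c^*$ is at least
$M-L$. The variable $u$ and the remaining $u_i$ have total weight $M-L$.
Identify them with the corresponding one of $y_1,y_2,y_3$.

The weights still needed for $y_1,y_2,y_3$ are now nonnegative, with sum
\[
 3M-2N=2Dq(3\cdot2^{2k-1}-1).
\]
The first two are divisible by $4D$, since $a$, $b$, $M$ and $L$ are.
So these weights form a triple $2Dv$, where $v$ is integral and only its
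third entry is odd. By Lemma~\ref{lem:digits} with $m=2k-1$, the digits
can be chosen so that~\eqref{eq:weights} equals $2Dv$.
\end{proof}

\section{Substitutions and arbitrary types}\label{sec:subst}

Two matrices $E,E'$ are \emph{amicable} if $EE'^\T$ is symmetric. Let
$\sum_ix_iA_i$ be a full design of type $(s_1,\dots,s_u)$, so that
$A_iA_i^\T=s_iI$ and $A_iA_j^\T=-A_jA_i^\T$ for $i\ne j$. If
$E_1,\dots,E_u$ are pairwise amicable full designs in $y_1,y_2,y_3$, of
a common order and of types $\tau_1,\dots,\tau_u$, then
$\sum_iA_i\otimes E_i$ is a full design of type $\sum_is_i\tau_i$.
Indeed, the mixed terms in its Gram matrix are
$(A_iA_j^\T+A_jA_i^\T)\otimes E_iE_j^\T=0$. We say that the $E_i$ are
\emph{substituted} for the variables.

The following lemma restates the classical doubling argument
\cite{GGW,Seberry}, keeping track of an amicable Hadamard matrix.

\begin{lemma}\label{lem:double}
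Let $h$ be a power of two, and let $\tau$ be a triple of nonnegative
integers with sum $sh$, where $s$ is a positive integer. There are full
designs $E_1,E_2,E_3$ in $y_1,y_2,y_3$ and a Hadamard matrix $H$, all of
order $h$ and pairwise amicable, such that the types $\tau_i$ of the
$E_i$ satisfy
\[
 \tau=s_1\tau_1+s_2\tau_2+s_3\tau_3
\]
for some nonnegative integers $s_i$ with sum $s$.
\end{lemma}

\begin{proof}
For $h=1$ take $E_i=(y_i)$ and $H=(1)$. Suppose that the matrices have
been found for $h$ and that $s$ is even. We construct them for $2h$. Put
\[
 H_2=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
 J_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and replace $H$ by $H\otimes H_2$. If all $s_i$ are even, take the
designs $E_i\otimes H_2$ with coefficients $s_i/2$. Otherwise exactly
two are odd, say $s_1$ and $s_2$ with $s_1\le s_2$. Take
\[
 E_1\otimes I_2+E_2\otimes J_2,\qquad E_2\otimes H_2,\qquad
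 E_3\otimes H_2,
\]
with coefficients $s_1$, $(s_2-s_1)/2$ and $s_3/2$. These are full
designs of types $\tau_1+\tau_2$, $2\tau_2$ and $2\tau_3$. Amicability
is preserved because $H_2$ and $J_2H_2$ are symmetric.
\end{proof}

If all weights are large, we meet the divisibility condition of
Proposition~\ref{prop:six} by repeating a single small design. Its type
is found by the pigeonhole argument of Thue's lemma.

\begin{lemma}\label{lem:thue}
Let $\tau=(a,b,c)$ be an integer triple whose sum is divisible by $L$.
There are a power of four $h\le64D$, an integer $x$ with $0\le x\le L$,
and a triple $\sigma$ of nonnegative integers with sum $h$, such that
$(\tau-x\sigma)/h$ is integral and two of its entries are divisible
by $4D$.
\end{lemma}

\begin{proof}
Put $Q=16D$, so that $Q^2=L$. Among the $(Q+1)^2$ integer pairs
$(p_1,p_2)$ with $0\le p_1,p_2\le Q$, two give the same value of
$p_1b-p_2a$ mod $Q^2$. Write their difference as $2^e(v_1,v_2)$, with
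$v_1,v_2$ not both even. Then $T=Q/2^e$ is a power of two, and
\[
 |v_1|,|v_2|\le T,\qquad v_1b\equiv v_2a\pmod{QT}.
\]
Let $h$ be the one of $2T,4T$ that is a power of four. Then $h\le64D$,
and $4Dh$ divides $QT$, which divides $L$. The triple
$v=(v_1,v_2,-v_1-v_2)$ has sum $0$ and entries of absolute value at most
$h$. One of $v_1,v_2$ is invertible mod $4Dh$, so there is an integer
$x$ with $(a,b)\equiv x(v_1,v_2)$, and therefore
\[
 \tau\equiv xv\pmod{4Dh}.
\]
Replacing $(x,v)$ by $(-x,-v)$ if necessary, we may assume that two
entries of $v$ are nonnegative. We may also assume that $0\le x<4Dh$.
Let $\gamma$ be the remaining index and put $\sigma=v+he_\gamma$. Then
$\sigma$ is nonnegative with sum $h$, and
$(\tau-x\sigma)/h=(\tau-xv)/h-xe_\gamma$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $q=1$ apply Lemma~\ref{lem:double} with $s=1$. Let $q\ge3$. By
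Lemma~\ref{lem:double} with $h=2$ and a substitution, if all full types
in three variables occur in order $n$, then they all occur in order
$2n$. Put
\[
 h_1=256DL,\qquad n=4LNh_1=2^{26}D^6q=2^{4320\ell+26}q.
\]
Since $4320\ell+26\le4400\ell$, it suffices to treat this order. For
every power of four $h\le h_1$ we have $n/h=4\cdot4^kN$ with $4^k\ge L$,
so Proposition~\ref{prop:six} applies in order $n/h$. Let $\tau=(a,b,c)$
have sum $n$. We are free to permute its entries.

Suppose first that some entry is at most $h_1$. Take $h=h_1$ and
$a\le b\le c$. Write
\[
 b=b_0+h(x+b'),\qquad 0\le b_0<h,\quad 0\le x<4D,\quad
 b'\equiv0\pmod{4D}.
\]
Put $c_0=2h-a-b_0$, so that $0\le c_0\le2h$, and let $c'=(c-c_0)/h$.
Then $c'=n/h-2-x-b'$ is an integer, and $c'\ge4LN/3-2\ge2L$.
Proposition~\ref{prop:six} gives a design of order $n/h$ and type
$(1,1,x,0,b',c')$. Lemma~\ref{lem:double} with $s=2$ gives full designs
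$E,E'$, possibly equal, whose types add up to $(a,b_0,c_0)$, and a
Hadamard matrix $H$, all of order $h$ and pairwise amicable.
Substituting
\[
 E,\quad E',\quad y_2H,\quad y_1H,\quad y_2H,\quad y_3H
\]
for the six variables gives a design of type $(a,b,c)$.

Suppose now that all entries exceed $h_1$. Take $h,x,\sigma$ from
Lemma~\ref{lem:thue}, and put $(a',b',c')=(\tau-x\sigma)/h$, with the
entries ordered so that $4D$ divides $a'$ and $b'$. Each of $a',b',c'$
is at least $h_1/h-x\ge3L$, and their sum is $n/h-x$.
Proposition~\ref{prop:six} gives a design of order $n/h$ and type
$(1,1,x,a',b',c'-2)$. Lemma~\ref{lem:double} with $s=1$ gives a full
design $E$ of type $\sigma$ and a Hadamard matrix $H$ amicable with it.
Substituting
\[
 y_3H,\quad y_3H,\quad E,\quad y_1H,\quad y_2H,\quad y_3H
\]
gives a design of type $x\sigma+h(a',b',c')=\tau$. The statements about
weighing matrices are derived in the next section.
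\end{proof}

\section{Consequences}\label{sec:cons}

Let $n$ be as in Theorem~\ref{thm:main}. Setting the third variable
equal to zero shows that every pair $(a,b)$ with $a+b\le n$ is the type
of an orthogonal design of order $n$. So the existence problem for
designs in two variables is completely solved in these orders. Taking
$b=0$ gives weighing matrices of every weight.

Let $y_1P+y_2W$ be a design of type $(1,w)$, where $w\le n-1$. Then $P$
is a signed permutation matrix and $WP^\T=-PW^\T$. Hence $WP^\T$ is a
skew-symmetric weighing matrix of weight $w$. The full design of type
$(1,w,n-1-w)$ shows in the same way that this matrix can be chosen to
have a completion to a skew Hadamard matrix, obtained by replacing its
zeros by signs.

The two conjectures in their unrestricted form are not settled here, and
some lower bound on $t$ is needed in Theorem~\ref{thm:main}. If
$n\equiv4\pmod8$, for example, a design of type $(1,w)$ can exist only
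when $w$ is a sum of three squares \cite{GS}. The theorem also has no
analogue for six variables, since there is no design of order $n>40$ and
type $(1,1,1,1,1,n-5)$ \cite{RobinsonNon}. Robinson and Seberry
\cite{RS} expected all full designs in four variables to exist in the
orders $2^t$. Our argument does not decide this, because
Lemma~\ref{lem:double} relies on at most two coefficients being odd.

\end{document}
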